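\documentclass{amsart}

\usepackage{amsmath, amssymb, mathtools}
\usepackage[T1]{fontenc}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\usepackage[colorlinks=true, linktocpage]{hyperref}

\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{const}[thm]{Construction}

\numberwithin{equation}{section}

\newcommand\bN{\mathbb N}
\newcommand\bZ{\mathbb Z}
\newcommand\bF{\mathbb F}
\newcommand\cO{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cJ{\mathcal J}
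\newcommand\cT{\mathcal T}
\newcommand\fa{\mathfrak a}
\newcommand\ol{\overline}
\newcommand\tR{\widetilde{R}}
\newcommand\gp{\mathrm{gp}}
\newcommand\et{\textnormal{\'et}}
\newcommand\crys{\mathrm{crys}}
\newcommand\Cr{\mathrm{Cr}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Hom}{Hom}

\title{Logarithmic prismatic cohomology without envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Koshikawa's Hodge-Tate comparison for logarithmic prismatic cohomology, over an arbitrary bounded prelog prism with integral monoid. It rests on a Poincar\'e lemma for free $\delta$-rings, and uses neither prismatic envelopes nor the non-log comparison theorem. Base change and the crystalline comparison follow by the same method.
\end{abstract}

\maketitle

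\tableofcontents

\section{Introduction}
Koshikawa \cite{Kos} extended the prismatic theory of Bhatt and Scholze \cite{BS} to formal schemes with log structures, and so obtained Breuil-Kisin cohomology for semistable formal schemes. His theory is built on the Hodge-Tate comparison, together with base change and the crystalline comparison. In this article we give short proofs of these three results, in the generality of \cite{Kos}, starting from the definitions.

We begin with the setting. On a $p$-adically complete ring $B$, the operation
\[
a*b=a+b+pab
\]
is a group law. If $B$ is a $\delta$-ring, then $\delta_{\log}(u)=\delta(u)/u^p$ is a homomorphism $B^\times\to (B,*)$. A \emph{$\delta_{\log}$-structure} on a prelog structure $\alpha\colon M\to B$ is a map of monoids $\delta_{\log}\colon M\to (B,*)$ such that $\delta(\alpha(m))=\alpha(m)^p\delta_{\log}(m)$. A \emph{bounded prelog prism} $(A,I,M_A)$ is a bounded prism with a prelog structure and a $\delta_{\log}$-structure. We fix one, with $M_A$ integral.

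Let $X$ be a log $p$-adic formal scheme, smooth over $(A/I,M_A)$ in the sense of Definition \ref{smooth}. The structure sheaf of its log prismatic site pushes forward to a complex $\Prism_{X/A}$ on $X_{\et}$. We write $\ol{\Prism}_{X/A}=\Prism_{X/A}\otimes^L_AA/I$ and $R\Gamma_{\Prism}(X/A)=R\Gamma(X_{\et},\Prism_{X/A})$. Log structures are suppressed from the notation; thus $\Omega^*_X$ is the $p$-completed log de Rham complex of $X$ over $(A/I,M_A)$.

\begin{thm}[{\cite[Theorem 5.3, Corollary 5.5, Theorem 6.3]{Kos}}]\label{main}
\leavevmode
\begin{enumerate}
\item \textnormal{(The Hodge-Tate comparison)} There is a natural isomorphism
\[
\eta\colon \Omega^*_X\overset{\cong}{\longrightarrow} H^*(\ol{\Prism}_{X/A})\{*\}
\]
of differential graded $A/I$-algebras, where $\{i\}$ is the twist by $I^i/I^{i+1}$ and the target has the Bockstein differential. In particular, $\ol{\Prism}_{X/A}$ is a perfect complex of $\cO_X$-modules.
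\item \textnormal{(Base change)} The formation of $\Prism_{X/A}$ commutes with completed base change along every map of bounded prelog prisms with integral monoids.
\item \textnormal{(The crystalline comparison)} Let $I=(p)$, let $\fa\subset A$ be a PD ideal containing $p$, and let $X$ instead be smooth and of Cartier type over $(A/\fa,M_A)$. Let $X^{(1)}$ be its base change along the Frobenius $(A/\fa,M_A)\to(A/p,M_A)$. There is a canonical Frobenius-equivariant isomorphism
\[
\Prism_{X^{(1)}/A}\cong Ru^{\crys}_*\cO_{\crys}
\]
of $E_\infty$-$A$-algebras on $X_{\et}=X^{(1)}_{\et}$, the right hand side being the log crystalline cohomology of $X$ over $(A,M_A)$.
\end{enumerate}
\end{thm}

The proof of (1) is already visible in the simplest case.

\begin{exam}[The log affine line]
Let $I=(d)$ and $X=\Spf (R)$, where $R=A/I\langle t\rangle$ has the chart $M_A\oplus t^{\bN}$. A bar will denote reduction modulo $I$. For an object $B$ of the site, the lifts of $t$ to the log structure of $B$ form a torsor under $1+dB$. The universal lift lives on $E=A[t]\{z\}^\wedge$, where $z=\delta_{\log}(t)$ is a free $\delta$-variable. After choosing one lift $\tau$ over $B$, we can write the universal one as $\tau(1+dy)$. Hence the coproduct of $B$ and $E$ is just the \emph{free} $\delta$-ring $B\{y\}^\wedge$.

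Let $\partial$ be the derivation of $\bZ_{(p)}\{y\}$ with $\partial y=1$ and $\partial\circ\phi=0$. We show that
\[
0\longrightarrow \ol{B}\{z\}^\wedge\longrightarrow \ol{B}\{y\}^\wedge\overset{\partial}{\longrightarrow}\ol{B}\{y\}^\wedge\longrightarrow 0
\]
is exact. As functors of $B$, the last two terms are acyclic with global sections $\ol{E}$ for a formal reason, and $\partial$ kills $\ol{E}$. So the first term has cohomology $\ol{E}$ in degrees $0$ and $1$. This first term is not the reduced structure sheaf $B\mapsto\ol{B}$, but it has that sheaf as a \emph{retract}: set every $\delta^k(z)$ equal to $0$. The retract has cohomology $R$ in degrees $0$ and $1$.
\end{exam}

Let us compare this with earlier proofs. Koshikawa constructs exactifications of $\delta_{\log}$-rings and log prismatic envelopes, proves that the envelopes are flat and give flat coverings, and defines $\eta$ by means of Gabber's cotangent complex. He then reduces (1) to the non-log theorem \cite[Theorem 6.3]{BS}, which was itself deduced from the crystalline comparison.

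Two more direct approaches are known in the non-log case. Bhatt and Lurie \cite[Remark 7.7]{BL} use derived deformation theory to identify the Hodge-Tate stack as a gerbe under the PD hull of a twist of the tangent bundle, and compute the cohomology of this gerbe; see also \cite[\S 3.3]{Bha}.\footnote{A logarithmic version of this approach is proposed in the introduction of \cite{KY}. See \cite[Appendix A]{Pen} for Olsson's log prismatic stack.} Tian \cite{Tia} covers the site in the flat topology by a smooth lift, and identifies the prismatic envelopes of its diagonals, modulo $I$, with PD polynomial algebras. Over particular base prisms there are related Poincar\'e lemmas for envelopes, due to Ogus \cite{Ogu}, Gros-Le Stum-Quir\'os \cite{GLQ} and Tsuji \cite{Tsu}, and a semistable computation due to Min-Wang \cite{MW}.

Our proof of (1) needs no envelopes, exactifications, flat coverings, divided powers, cotangent complexes, animated rings or stacks. Its computational content is the two lemmas of Section \ref{free}. The step that makes this possible, and that we have not seen elsewhere, is to resolve a larger sheaf by free $\delta$-rings and pass to a retract only after taking cohomology. For trivial log structures, the argument also reproves \cite[Theorem 6.3]{BS}.

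Several ingredients are borrowed. Weakly final objects made from free $\delta$-rings appear in \cite{BS, Kos}, and our acyclic resolutions follow the linearization method of crystalline cohomology \cite[\S 6]{BO}. The identity $V(u)Y=V(uF(Y))$ in Lemma \ref{variables} is the one behind the gerbe of \cite{BL}, and Lemma \ref{Poincare} is an elementary substitute for the isomorphism $W[F]\cong\mathbb{G}_a^\sharp$ of \cite{Dri, BL}. For (3), we keep Koshikawa's comparison map, defined through his $\delta_{\log}$-crystalline site. The retraction argument, part (1) and Kato's Cartier isomorphism then replace the envelopes and cosimplicial computations of \cite[\S 6, Appendix B]{Kos}; testing a map by the Hodge-Tate comparison is an idea from \cite[\S 17]{BS}. We do not revisit the $q$-crystalline theory or the comparison with $A\Omega$ in \cite[\S\S 7--8]{Kos}.

\subsection*{Notation}
Rings are $\bZ_{(p)}$-algebras and log structures live on \'etale sites. The symbol $(-)^\wedge$ denotes the \emph{classical} $(p,I)$-adic completion, while $\widehat{\otimes}^L$ is derived. We write $\bZ_{(p)}\{y\}$ for the free $\delta$-ring on $y=(y_1,\dots,y_n)$, and $S\{y\}=S\otimes\bZ_{(p)}\{y\}$ for any ring $S$. Given commuting derivations $\partial_1,\dots,\partial_n$ of a ring $D$, we write $\Kos(D;\partial)$ for the differential graded algebra $D\otimes\bigwedge(e_1,\dots,e_n)$ with differential $\sum_i\partial_i\otimes (e_i\wedge -)$.

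Apart from standard algebraic geometry, we use the following basic facts.
\begin{enumerate}
\item[(F1)] \cite[2.4, 2.7, 2.11, 2.17, 2.18]{BS} A $\delta$-structure on $B$ is the same as a ring section $b\mapsto(b,\delta(b))$ of $W_2(B)\to B$. The ring $\bZ_{(p)}\{y\}$ is the polynomial ring on the $\delta^k(y_i)$, $k\geq 0$. The Witt vector functor $W$, with $\phi=F$, is right adjoint to the forgetful functor from $\delta$-rings to rings. A $\delta$-structure extends uniquely to the $(p,I)$-adic completion of any \'etale algebra.
\item[(F2)] \cite[2.25, 3.7]{BS} If $(B,(d))$ is a prism, then $\delta(d)$ is a unit. A bounded prism $(B,I)$ is classically complete. If $C$ is a flat $B$-algebra and $C^\wedge$ has a $\delta$-structure over $B$, then $(C^\wedge,IC^\wedge)$ is a bounded prism and $C^\wedge/IC^\wedge=(C/IC)^\wedge$.
\item[(F3)] \cite[4.1]{Kat} If $M\to P$ is an injective integral map of integral monoids, then $\bZ[M]\to\bZ[P]$ is flat.
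\end{enumerate}

\section{Free \texorpdfstring{$\delta$}{delta}-rings}\label{free}
Let $(B,(d))$ be a bounded prism. Define commuting derivations $\partial_1,\dots,\partial_n$ of $\bZ_{(p)}\{y\}$ by
\[
\partial_i(\delta^k (y_i))=(-1)^k\bigl(y_i\,\delta(y_i)\cdots\delta^{k-1}(y_i)\bigr)^{p-1},\qquad \partial_i(\delta^k (y_j))=0\quad (j\neq i),
\]
so that $\partial_iy_i=1$. They extend linearly and continuously to $B\{y\}^\wedge$ and $\ol{B}\{y\}^\wedge$. For any derivation $\partial$ on a $\delta$-ring, the formulas for $\delta(f+g)$ and $\delta(fg)$ show that the elements $f$ with
\begin{equation}\label{chain}
\partial(\delta (f))=-f^{p-1}\partial f
\end{equation}
form a subring.\footnote{Derivations satisfying \eqref{chain} are the $\delta$-derivations of \cite[\S 4]{BMV} into a module with zero Frobenius. Compare also \cite[\S 6]{Tsu}.} So $\partial_i$ satisfies \eqref{chain} on all of $\bZ_{(p)}\{y\}$ and $B\{y\}^\wedge$, and in particular $\partial_i\circ\phi=0$. Conversely, a $B$-linear derivation $B\{y\}^\wedge\to\ol{B}\{y\}^\wedge$ satisfying \eqref{chain} is determined by its values on $y_1,\dots,y_n$.

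Let $\Phi$ be the $\ol{B}$-linear endomorphism of $\ol{B}\{y\}^\wedge$ induced by $\phi$ on $\bZ_{(p)}\{y\}$.

\begin{lem}[The Poincar\'e lemma]\label{Poincare}
The map $\Phi\colon \ol{B}\{y\}^\wedge\to\Kos(\ol{B}\{y\}^\wedge;\partial)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The cone of $\phi\colon\bZ_{(p)}\{y\}\to\Kos(\bZ_{(p)}\{y\};\partial)$ is a complex of flat $\bZ_{(p)}$-modules. If it is exact modulo $p$, then by d\'evissage it is exact after tensoring with $\ol{B}/p^m$, and we may pass to the limit because the transition maps are surjective. So we may work over $\bF_p$, and by the K\"unneth formula we may assume $n=1$.

Put $v_k=\delta^k(y)$ and give it degree $p^k$; then $\partial$ is homogeneous of degree $-1$. The map $\phi$ is injective on $\bF_p[v_0,v_1,\dots]$ with image $Q=\bF_p[v_0^p,v_1^p,\dots]$. A basis over $Q$ is given by the monomials
\[
w_m=\prod_k v_k^{m_k}\qquad (m\geq 0),
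\]
where $m=\sum m_kp^k$ is the expansion in base $p$. Let $m>0$, and let $m_k$ be its lowest nonzero digit. In $\partial w_m$, differentiating the factor $v_k^{m_k}$ gives $(-1)^km_kw_{m-1}$. Every other term is a monomial of degree $m-1$ divisible by $v_k^p$, hence a $Q$-multiple of some $w_l$ with $l<m-1$. Thus the $Q$-linear map
\[
\partial\colon\bigoplus_{m\geq 1}Qw_m\to\bigoplus_{m\geq 0}Qw_m
\]
is triangular with units on the diagonal. So $\partial$ is surjective with kernel $Qw_0=Q$.
\end{proof}

\begin{lem}[Change of variables]\label{variables}
Let $c_1,\dots,c_n\in B$, and let $\iota\colon\ol{B}\{z\}^\wedge\to\ol{B}\{y\}^\wedge$ be the reduction of the map of $\delta$-$B$-algebras
\[
B\{z\}^\wedge\to B\{y\}^\wedge;\qquad z_i\mapsto c_i*\delta_{\log}(1+dy_i).
\]
Then $\iota=\Phi\circ\sigma$ for an isomorphism $\sigma\colon \ol{B}\{z\}^\wedge\to\ol{B}\{y\}^\wedge$. In particular, $\iota$ is a quasi-isomorphism onto $\Kos(\ol{B}\{y\}^\wedge;\partial)$.
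\end{lem}

\begin{proof}
Let $S$ be a $\ol{B}$-algebra in which $p$ is nilpotent, and write $x\mapsto x_0$ for the projection $W(S)\to S$. By (F1), $x\mapsto(\delta^k(x)_0)_{k\geq 0}$ is a bijection $W(S)\to S^{\bN}$. We first observe that
\begin{equation}\label{Witt}
\delta_{\log}\colon 1+VW(S)\to W(S)\quad\textnormal{is bijective.}
\end{equation}
The source consists of units because $p$ is nilpotent. The equation $\delta(x)=x^pZ$ says that $\delta^{k+1}(x)_0=\delta^k(x^pZ)_0$ for all $k\geq 0$, and the right hand side is a polynomial in the $\delta^j(x)_0$, $\delta^j(Z)_0$ with $j\leq k$. So there is exactly one solution with $x_0=1$.

By (F1), the $S$-points of both $\ol{B}\{y\}^\wedge$ and $\ol{B}\{z\}^\wedge$ form the set $W(S)^n$, on which $\Phi$ acts as $F$. The $\delta$-map $B\to W(S)$ sends $d$ to $V(u)$ for some $u$, because $d=0$ in $S$. Here $u_0$ is the image of $\delta(d)$, so $u$ is a unit. As $V(u)Y=V(uF(Y))$, the map $\iota$ acts on points by
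\[
Y_i\mapsto c_i*\delta_{\log}\bigl(1+V(uF(Y_i))\bigr).
\]
By \eqref{Witt}, this is $F$ followed by a bijection natural in $S$. Yoneda's lemma gives $\sigma$.
\end{proof}

\section{The logarithmic prismatic site}\label{site}
In this section $X$ lives over $(A/\fa,M_A)$, where either $\fa=I$, or $I=(p)$ and $\fa$ is a PD ideal containing $p$. The second case is needed only in Section \ref{crystalline}.

\subsection{Definitions}
The following notion of smoothness is \cite[Definition A.11]{Kos}.

\begin{defn}[Smooth and small log formal schemes]\label{smooth}
A log $p$-adic formal scheme $X$ is \emph{smooth} over $(A/\fa,M_A)$ if, \'etale locally, it is $\Spf (R)$ with a chart $P$ over $M_A$ such that
\begin{itemize}
\item $P$ is integral and finitely generated over $M_A$, and $M_A\to P$ is integral,
\item $M_A^{\gp}\to P^{\gp}$ is injective, and its cokernel $G$ has no $p$-torsion,
\item $\Spf (R)\to\Spf((A/\fa\otimes_{\bZ[M_A]}\bZ[P])^\wedge)$ is \'etale.
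\end{itemize}
We call $X$ \emph{small} if it has this form globally and $I=(d)$ is principal. We then fix $t_1,\dots,t_n\in P^{\gp}$ giving a basis of $G$ modulo torsion, and write $\deg_i\colon P^{\gp}\to\bZ$ for the dual coordinates. The subgroup $M_A^{\gp}\oplus\bigoplus_i t_i^{\bZ}$ of $P^{\gp}$ has finite index prime to $p$, and $\Omega^1_X$ is free on the $d\log (t_i)$.
\end{defn}

\begin{defn}[Thickenings]
A \emph{thickening} of $X$ consists of
\begin{itemize}
\item a classically $(p,I)$-complete $A$-algebra $B$, with a closed ideal $J\supset\fa B$ whose elements are topologically nilpotent,
\item an integral log structure $M_B$ on $\Spf (B)$, over $M_A$, and
\item a strict morphism $f\colon\Spf(B/J)\to X$ over $(A,M_A)$, where the source carries the restriction $M_{B/J}$ of $M_B$.
\end{itemize}
A \emph{$\delta_{\log}$-thickening} has in addition a $\delta$-structure making $(B,IB)$ a bounded prism, and a $\delta_{\log}$-structure on the sheaf $M_B$, both compatible with those of $(A,M_A)$. We write morphisms in the direction of ring maps. For $\fa=I$, let $\cC_X$ be the category of $\delta_{\log}$-thickenings with $J=IB$.
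\end{defn}

Since $\delta_{\log}$ is determined by $\delta$ wherever $\alpha$ is invertible, $\delta_{\log}$-structures pass uniquely to associated log structures and to pullbacks. Since $(B,*)$ is a group, they also extend to $M_B^{\gp}$.

For a functor $N$ from a category $\cC$ to abelian groups, write $R\Gamma(\cC,N)$ for its derived limit.\footnote{As usual, one bounds the cardinality of the objects. Our computations do not depend on a sufficiently large bound.} On $\cC_X$ we have the functors $\cO\colon B\mapsto B$ and $\ol{\cO}\colon B\mapsto\ol{B}$.

\begin{rem}[Relation to the site]\label{relation}
The log prismatic site \cite[Definition 4.1]{Kos} is the opposite of $\cC_X$ with the \'etale topology, except that $M_B$ is required to have a global chart. This requirement is automatic for small $X$, by Lemma \ref{lifts} below. The sheaves $\cO$ and $\ol{\cO}$ have no higher \'etale cohomology on any object, since objects are affine. Hence $\Prism_{X/A}$ and $\ol{\Prism}_{X/A}$ are the sheafifications of
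\[
V\mapsto R\Gamma(\cC_V,\cO),\qquad V\mapsto R\Gamma(\cC_V,\ol{\cO})\qquad (V\in X_{\et}).
\]
If $X$ lies over a basic open subset of $\Spf (A)$, then replacing $A$ by the corresponding completed localization does not change $\cC_X$. So in local questions we may assume that $X$ is small.
\end{rem}

Let $\cJ$ be the ideal sheaf of $\Spf (B/J)$ in $\Spf (B)$. The group $1+\cJ$ acts freely on the integral monoid $M_B$, with quotient $M_{B/J}$.

\begin{const}[Functoriality]\label{functoriality}
Suppose $B$ has all the data of a thickening, except that $f$ is not strict. Replace $M_B$ by
\[
M_B\times_{M_{B/J}}f^*M_X.
\]
This is an integral log structure on $\Spf (B)$ whose quotient by $1+\cJ$ is $f^*M_X$, so we obtain a thickening. It inherits any $\delta_{\log}$-structure of $M_B$. Consequently, a morphism $X'\to X$ over a map of base prelog prisms gives a functor $\cC_{X'}\to\cC_X$ which preserves the underlying prisms. Restriction along it defines pullback on cohomology.
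\end{const}

\subsection{Lifting a chart}
For a thickening $B$ and $m\in\Gamma(X,M_X^{\gp})$, let $\cT_m(B)$ be the set of lifts of $f^*m$ to $\Gamma(\Spf (B),M_B^{\gp})$. If $X$ is small, put $\cT=\prod_i\cT_{t_i}$.

\begin{lem}\label{lifts}
The set $\cT_m(B)$ is a nonempty $(1+J)$-torsor, and it consists of sections of $M_B$ if $m$ is a section of $M_X$.

If $X$ is small and $\tau\in\cT(B)$, then the chart of $X$ has a unique lift $\lambda\colon P\to\Gamma(\Spf (B),M_B)$ over $M_A$ with $\lambda(t_i)=\tau_i$, and $\lambda$ is a chart of $M_B$.
\end{lem}

\begin{proof}
The local lifts of $f^*m$ form a $(1+\cJ)$-torsor on $\Spf (B)$, contained in $M_B$ if $m$ is in $M_X$. Such a torsor amounts to an invertible $B$-module $N$ with a generator of $N/JN$. Any lift of this generator generates $N$, because $J$ lies in the Jacobson radical. So the torsor is trivial.

Let $X$ be small. The lifts of all elements of $P^{\gp}$ form an extension of $P^{\gp}$ by $1+J$, and we are given a splitting over $M_A^{\gp}\oplus\bigoplus_i t_i^{\bZ}$. The pair $(B,J)$ is henselian, so every integer prime to $p$ acts bijectively on $1+J$. Hence the splitting extends uniquely to $P^{\gp}$. The resulting map $P^a\to M_B$ of integral log structures is an isomorphism modulo units, and so it is an isomorphism.
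\end{proof}

\begin{const}[The universal lift]\label{universal}
Let $X=\Spf (R)$ be small. Lift $R/p$ to an \'etale algebra over $A\otimes_{\bZ[M_A]}\bZ[P]$, which is flat over $A$ by (F3), and let $\tR$ be its completion. With the ideal $\fa\tR$ and the chart $P$, this is a thickening, and $\tR/\fa\tR=R$. Put
\[
E=\tR\{z\}^\wedge,\qquad z=(z_1,\dots,z_n),
\]
with the ideal $\fa E$ and the same chart. We make $E$ a $\delta_{\log}$-thickening as follows.

On a $p$-adically complete ring $C$, an integer $\ell$ prime to $p$ acts bijectively on $(C,*)$, since it acts by a polynomial congruent to $\ell a$ modulo $p$. So $\delta_{\log}$ extends uniquely from $M_A$ to a homomorphism $P^{\gp}\to(A\{z\}^\wedge,*)$ with
\[
\delta_{\log}(t_i)=z_i.
\]
The map $m\mapsto(m,m^p\delta_{\log}(m))$ from $P$ to $W_2(A\{z\}^\wedge\otimes_{\bZ[M_A]}\bZ[P])$ is multiplicative, and on $M_A$ it agrees with the $\delta$-structure of $A\{z\}^\wedge$. By (F1) we get a $\delta$-structure on this tensor product, and hence on $E$. By (F2), $(E,IE)$ is a bounded prism.
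\end{const}

\begin{prop}\label{corepresent}
Evaluation at $t_1,\dots,t_n$ gives a bijection $\Hom(\tR,B)\cong\cT(B)$ in the category of thickenings, and a bijection $\Hom(E,B)\cong\cT(B)$ in the category of $\delta_{\log}$-thickenings.
\end{prop}

\begin{proof}
Let $\tau\in\cT(B)$, with its chart $\lambda$. It gives a map $A\otimes_{\bZ[M_A]}\bZ[P]\to B$. As $(B,J)$ is henselian and $B$ is complete, this extends uniquely to a map $\tR\to B$ lifting $R\to B/J$. This proves the first claim.

A morphism of $\delta_{\log}$-thickenings $h\colon E\to B$ extending this map must send $\delta^k(z_i)$ to $\delta^k(\delta_{\log}(\tau_i))$. Define $h$ by this rule. The homomorphisms $h\circ\delta_{\log}$ and $\delta_{\log}\circ\lambda$ from $P^{\gp}$ to $(B,*)$ agree on $M_A$ and on the $t_i$, so they are equal. Thus $h$ commutes with $\delta$ on $A\{z\}^\wedge\otimes_{\bZ[M_A]}\bZ[P]$. The two ring maps $(h,h\delta),(h,\delta h)\colon E\to W_2(B)$ agree on this ring and have the same projection to $B$. By \'etaleness and continuity they agree in every $W_2(B/(p,I)^k)$, so $h$ is a $\delta$-map.
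\end{proof}

\subsection{Computing cohomology}
In place of \v{C}ech-Alexander complexes we use the following formal lemma.

\begin{lem}\label{acyclic}
Let $E$ be an object of a category $\cC$ such that the coproduct $B\sqcup E$ exists for every $B$. For any functor $N$ from $\cC$ to abelian groups, the natural map
\[
N(E)\to R\Gamma(\cC,N(-\sqcup E))
\]
is an isomorphism.
\end{lem}

\begin{proof}
The functor $-\sqcup E\colon\cC\to\cC_{E/}$ is left adjoint to the forgetful functor. So precomposition with it is right adjoint to the restriction of functors from $\cC$ to $\cC_{E/}$. Both operations are exact, and restriction preserves the constant functor $\bZ$. Hence $R\Gamma(\cC,N(-\sqcup E))=R\Gamma(\cC_{E/},N)$. This is $N(E)$, because $E$ is initial in $\cC_{E/}$.
\end{proof}

\begin{rem}[Classes of torsors]\label{torsors}
An $N$-torsor $\mathcal{S}$ has a class in $H^1(\cC,N)$, normalized so that a connecting homomorphism sends a section to the torsor of its lifts. Let $N\to N^\bullet$ be a resolution by acyclic functors, and let $s\colon\mathcal{S}\to N^0$ be a natural map with $s(\tau+a)=s(\tau)-a$. The differential of $s(\tau)$ is then a global section $\omega$ of $N^1$, independent of $\tau$. The map $-s$ identifies $\mathcal{S}$ with the torsor of lifts of $-\omega$. So $\omega$ represents the class of $\mathcal{S}$ up to sign.
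\end{rem}

\section{The Hodge-Tate comparison}\label{HT}
In this section $\fa=I$ and $X$ is smooth over $(A/I,M_A)$.

\subsection{Formulation}
Put $\ol{\cO}\{i\}=I^i\cO/I^{i+1}\cO$ and $\cH^i=H^i(\ol{\Prism}_{X/A})\{i\}$. The connecting maps $\beta$ of the extensions $I^i\cO/I^{i+2}\cO$ make $\cH^*$ a differential graded $A/I$-algebra, and there is a structure map $\cO_X\to\cH^0$.

For $m\in\Gamma(X,M_X^{\gp})$, push the torsor $\cT_m$ out along the homomorphism
\[
1+I\cO\to\ol{\cO}\{1\};\qquad v\mapsto v-1,
\]
and call its class $c(m)\in H^1(\cC_X,\ol{\cO}\{1\})$. The map $c$ is a homomorphism, vanishes on $M_A$, and commutes with the pullbacks of Construction \ref{functoriality}. If $m$ is a section of $M_X$ and $\tau\in\cT_m(B)$, then $\alpha(\tau)$ is a lift of $\alpha(m)$ to $B/I^2B$, and $\alpha(v\tau)=\alpha(\tau)+(v-1)\alpha(m)$ there. Therefore
\begin{equation}\label{logderivation}
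\beta(\alpha(m))=\alpha(m)\,c(m).
\end{equation}

\begin{thm}[The Hodge-Tate comparison]\label{HTthm}
There is a unique map of differential graded $A/I$-algebras $\eta\colon\Omega^*_X\to\cH^*$ which is the structure map in degree $0$ and satisfies $\eta(d\log (m))=c(m)$ for all local sections $m$ of $M_X$. It is an isomorphism, and it is natural in $X$ and in $(A,I,M_A)$. In particular, $\ol{\Prism}_{X/A}$ is perfect.
\end{thm}

\subsection{The local computation}
Let $X=\Spf (R)$ be small. Trivialize the twists using $d$, and put $\theta_i=c(t_i)\in H^1(\cC_X,\ol{\cO})$.

\begin{prop}\label{local}
The $R$-algebra $H^*(\cC_X,\ol{\cO})$ is the exterior algebra on the free module with basis $\theta_1,\dots,\theta_n$.
\end{prop}

\begin{proof}
\emph{Step 1: coproducts.} Let $B\in\cC_X$ and choose $\tau\in\cT(B)$. By (F2), $B\{y\}^\wedge$ with the log structure pulled back from $B$ is an object of $\cC_X$. For any morphism $B\to C$, the element $d$ is a nonzerodivisor of $C$, so
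\[
C^n\to\cT(C);\qquad (b_i)_i\mapsto(\tau_i(1+db_i))_i
\]
is bijective. By Proposition \ref{corepresent}, the coproduct $L(B)=B\sqcup E$ exists and is given by
\[
L(B)=B\{y\}^\wedge,\qquad t_i=\tau_i(1+dy_i),\qquad z_i=\delta_{\log}(\tau_i)*\delta_{\log}(1+dy_i).
\]
The functor $L$ does not depend on $\tau$, but the coordinates $y_i=y_i(\tau_i)$ do. The middle formula shows that
\begin{equation}\label{translation}
y_i((1+db)\tau_i)\equiv y_i(\tau_i)-b \pmod{dL(B)}\qquad (b\in B).
\end{equation}

\emph{Step 2: a resolution.} Put $\ol{L}=L/dL$. The map $\partial_i\colon L(B)\to\ol{L}(B)$ is the only $B$-linear derivation satisfying \eqref{chain} with $\partial_iy_i=1$ and $\partial_iy_j=0$ for $j\neq i$. It kills $B+dL(B)$, so by \eqref{translation} this description is independent of $\tau$. Hence the $\partial_i$ are natural derivations of the functor $\ol{L}$.

The maps from $\ol{B}$ and $\ol{E}=R\{z\}^\wedge$ to $\ol{L}(B)$ agree on $R$. They induce a natural map from
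\[
K(B)\coloneqq(\ol{B}\otimes_R\ol{E})^\wedge=\ol{B}\{z\}^\wedge
\]
to $\ol{L}(B)$. This is the map $\iota$ of Lemma \ref{variables} with $c_i=\delta_{\log}(\tau_i)$. Thus $K\to\Kos(\ol{L};\partial)$ is a resolution of $K$ by a differential graded algebra.

\emph{Step 3: its cohomology.} By Lemma \ref{acyclic}, $R\Gamma(\cC_X,\ol{L})=\ol{E}$. The $\partial_i$ vanish on $\ol{E}$, because $\ol{E}\to\ol{L}$ factors through $K$. We obtain an isomorphism of graded $\ol{E}$-algebras
\[
H^*(\cC_X,K)\cong\ol{E}\otimes\textstyle\bigwedge(e_1,\dots,e_n).
\]
By \eqref{translation}, Remark \ref{torsors} applies to $s=y_i$, whose differential is $e_i$. So the inclusion $j\colon\ol{\cO}\to K$ sends $\theta_i$ to $\pm e_i$.

\emph{Step 4: the retraction.} Setting all $\delta^k(z_i)$ equal to $0$ gives a natural map of $R$-algebras $\epsilon\colon K\to\ol{\cO}$ with $\epsilon\circ j=\mathrm{id}$. On cohomology, $j$ is therefore injective and $\epsilon$ is surjective. Applying $j$, we see that the $\theta_i$ anticommute and have square zero, and that the products $\theta_{i_1}\cdots\theta_{i_r}$ with $i_1<\dots<i_r$ are linearly independent over $R$. They also span, because $\epsilon$ maps $\ol{E}$ to $R$ and $e_i$ to $\pm\theta_i$.
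\end{proof}

\subsection{Proof of the Hodge-Tate comparison}
Uniqueness and naturality are clear, since $\cO_X$ and the $d\log (m)$ generate $\Omega_X^*$. So we may assume that $X$ is small. Every affine $V$ \'etale over $X$ is small with the same chart. By Proposition \ref{local}, $\cH^*$ is thus the exterior algebra over $\cO_X$ on $\theta_1,\dots,\theta_n$. In particular $\ol{\Prism}_{X/A}$ is perfect.

By \eqref{logderivation}, the pair $(\beta,c)$ is a log derivation over $(A/I,M_A)$ with values in the finite free module $\cH^1$. It induces a map $\Omega^1_X\to\cH^1$, which sends the basis $d\log (t_i)$ to the basis $\theta_i$. Taking exterior powers gives an isomorphism of graded algebras $\eta$, and it respects the differentials on $\cO_X$ by construction.

It remains to show that $\beta(c(m))=0$ for a section $m$ of $M_X$. The class $c(m)$ is the pullback of $c(t)$ along the morphism to the log affine line $(A/I\langle t\rangle,M_A\oplus t^{\bN})$ given by $t\mapsto m$. The log affine line is small with $n=1$, so its $H^2$ vanishes by Proposition \ref{local}. This proves Theorem \ref{HTthm}. \qed

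\begin{rem}[The map is Koshikawa's]
The map of \cite[\S 5.2]{Kos} is a map of differential graded algebras, natural in $X$, and equal to the structure map in degree $0$. Any map $\eta'$ with these properties is $\eta$. Indeed, on the log affine line we have $t\,\eta'(d\log (t))=\beta(t)=t\,c(t)$, and $t$ is a nonzerodivisor on $H^1\cong A/I\langle t\rangle$. So $\eta'(d\log (t))=c(t)$, and the general case follows by pullback.
\end{rem}

\begin{cor}[Base change]
Let $(A,I,M_A)\to(A',IA',M_{A'})$ be a map of bounded prelog prisms with integral monoids, and let $X'$ be the base change of $X$. If $X$ is quasi-compact and quasi-separated, then pullback induces an isomorphism
\[
R\Gamma_{\Prism}(X/A)\widehat{\otimes}^L_AA'\cong R\Gamma_{\Prism}(X'/A').
\]
For general $X$, this applies to all affine objects of $X_{\et}$ and gives Theorem \ref{main} (2).
\end{cor}

\begin{proof}
Both sides are derived $(p,I)$-complete, so we may reduce modulo $I$. The canonical filtrations of $\ol{\Prism}_{X/A}$ and $\ol{\Prism}_{X'/A'}$ are finite. By Theorem \ref{HTthm}, the induced maps on graded pieces are, up to shift and twist, the natural maps
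\[
R\Gamma(X,\Omega^i_X)\widehat{\otimes}^L_{A/I}A'/IA'\to R\Gamma(X',\Omega^i_{X'}).
\]
As the charts $M_A\to P$ are integral, $X$ is flat over $\Spf (A/I)$ and the underlying formal scheme of $X'$ is the ordinary base change. The vector bundle $\Omega^i_{X'}$ is the pullback of $\Omega^i_X$. So these maps are isomorphisms by base change for quasi-coherent cohomology.
\end{proof}

\section{The crystalline comparison}\label{crystalline}
Let $I=(p)$, let $\fa\subset A$ be a PD ideal containing $p$, and let $X$ be smooth over $(A/\fa,M_A)$. The $p$-th power maps on rings and monoids define $(A/\fa,M_A)\to(A/p,M_A)$, and $X^{(1)}$ is the base change of $X$ along this map.\footnote{In \cite[\S 6]{Kos} the target copy of $A$ is called $\phi_*A$, and the map on monoids is a Frobenius lift $\phi_{M_A}$. It induces the $p$-th power map on the log structure modulo $p$, so $X^{(1)}$ is the same. We do not need the hypothesis made there to ensure that $\phi_{M_A}$ exists.} The projection $X^{(1)}\to X$ is a universal homeomorphism, so it identifies the \'etale sites. If $X=\Spec (R)$ is small, then so is $X^{(1)}=\Spec (R^{(1)})$. Its chart $P^{(1)}$ is the pushout of $P$ along the $p$-th power map of $M_A$, and its coordinates $t_i^{(1)}$ are the images of the $t_i$.

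\subsection{The \texorpdfstring{$\delta_{\log}$}{delta-log}-crystalline site}
Let $\Cr_m$ be the category of thickenings $(T,J)$ of $X$ with $p^mT=0$, equipped with divided powers on $J$ compatible with those on $\fa$. These are the affine objects of the big log crystalline site over $A/p^m$. By affine vanishing, log crystalline cohomology (see \cite[\S 1]{Bei}) is
\[
R\Gamma_{\crys}(X/A)=R\varprojlim_m R\Gamma(\Cr_m,\cO),
\]
and $Ru_*^{\crys}\cO_{\crys}$ is the corresponding sheaf on $X_{\et}$.

Following \cite[Definition 6.4]{Kos}, let $\cD$ be the category of $\delta_{\log}$-thickenings $(T,J)$ of $X$ in which $J$ is a PD ideal. Such a $T$ is $p$-torsionfree. The functors $T\mapsto T/p^m$ give a map
\[
\rho\colon R\Gamma_{\crys}(X/A)\to R\Gamma(\cD,\cO).
\]

\begin{const}[The linearized de Rham complex]\label{linearized}
Let $X$ be small, let $T\in\Cr_m$, and choose $\tau\in\cT(T)$, with its chart $\lambda$. Let $D(T)$ be the PD polynomial algebra over $T$ on $x_1,\dots,x_n$, with the PD ideal $\ker(D(T)\to T/J)$ and the log structure pulled back from $T$. By Proposition \ref{corepresent}, $D(T)$ is the coproduct of $T$ and $\tR/p^m$ in $\Cr_m$, where
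\[
t_i=\tau_i(1+x_i).
\]
A change of $\tau$ multiplies $1+x_i$ by a unit of $T$. So the derivations $\nabla_i=(1+x_i)\partial/\partial x_i$ of $D(T)$ are natural in $T$. The complex $\Kos(D(T);\nabla)$ is the PD de Rham complex written in the basis $d\log(1+x_i)$, and it resolves $T$ because $\partial x^{[k]}/\partial x=x^{[k-1]}$.

By Lemma \ref{acyclic}, $R\Gamma(\Cr_m,D)=\tR/p^m$, and hence\footnote{The same computation is valid on the small crystalline site, since $D(T)$ and $T$ thicken the same scheme. So the two sites have the same cohomology.}
\[
R\Gamma(\Cr_m,\cO)\cong\Kos(\tR/p^m;\nabla).
\]
An element $q\in P$ maps to $\lambda(q)\prod_i(1+x_i)^{\deg_i(q)}$ in the log structure of $D(T)$, so
\begin{equation}\label{weights}
\nabla_i(\alpha(q))=\deg_i(q)\,\alpha(q).
\end{equation}
For $T\in\cD$ we put $D(T)=\varprojlim_m D(T/p^m)$. This is a $p$-torsionfree $\tR$-algebra.
\end{const}

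\begin{prop}\label{rho}
If $X$ is small, then $\tR\to R\Gamma(\cD,D)$ and $\rho$ are isomorphisms.
\end{prop}

\begin{proof}
For $T\in\cD$, put $D'(T)=(D(T)\otimes_{\tR}E)^\wedge=D(T)\{z\}^\wedge$. We claim that this is the coproduct $T\sqcup E$ in $\cD$. Extend $\phi$ from $T\{z\}$ to $D'(T)$ by
\begin{equation}\label{Frobenius}
\phi(1+x_i)=(1+x_i)^p\,\frac{1+pz_i}{1+p\delta_{\log}(\tau_i)}.
\end{equation}
The right hand side is $1$ modulo $p$, so $\phi(x_i)\in pD'(T)$. For $k\geq1$, both $\phi(x_i^{[k]})=\phi(x_i)^k/k!$ and $(x_i^{[k]})^p$ then lie in $pD'(T)$. Thus $\phi$ is a well-defined Frobenius lift on a $p$-torsionfree ring. With the ideal generated by $J$ and the $x_i^{[k]}$ for $k\geq 1$, and the log structure pulled back from $T$, we get an object of $\cD$.

Formula \eqref{Frobenius} says exactly that $\delta_{\log}(\tau_i(1+x_i))=z_i$. So to extend a morphism $T\to (T',J')$ to $D'(T)$, we may send the $x_i$ to arbitrary elements of $J'$, and the images of the $z_i$ are then forced. These extensions correspond to $\cT(T')=\Hom(E,T')$, which proves the claim.

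By Lemma \ref{acyclic}, $E\to R\Gamma(\cD,D')$ is an isomorphism. Setting all $\delta^k(z_i)$ equal to $0$ exhibits $\tR\to R\Gamma(\cD,D)$ as a retract of this map, so it is an isomorphism too. Hence $R\Gamma(\Cr_m,D)\cong R\Gamma(\cD,D/p^m)$. The resolution $\Kos(D;\nabla)$ gives $R\Gamma(\Cr_m,\cO)\cong R\Gamma(\cD,\cO/p^m)$, and we pass to the limit.
\end{proof}

\subsection{The Cartier isomorphism}
Let $(T,J)$ be a $p$-torsionfree thickening of $X$ with $J$ a PD ideal. Then $x^p\in pT$ for $x\in J$, so the absolute Frobenius of the log scheme $\Spec (T/p)$ factors through $\Spec (T/J)$. Composing with $f$, we obtain a natural morphism of log schemes
\[
g_T\colon\Spec (T/p)\to X^{(1)}
\]
over $(A/p,M_A)$. For small $X$ and $T=\tR$, it is the relative Frobenius of $\Spec(\tR/p)$.

Recall that $X$ is of \emph{Cartier type} if its relative Frobenius is exact \cite[4.8]{Kat}. The next lemma is \cite[4.12]{Kat} when the log structures are fine. We include the usual proof, since $M_A$ need not be fine.

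\begin{lem}\label{Cartier}
If $X$ is small and of Cartier type, then
\[
R^{(1)}\otimes\textstyle\bigwedge(e_1,\dots,e_n)\to H^*(\Kos(\tR/p;\nabla))
\]
is an isomorphism, where $R^{(1)}$ acts through $g_{\tR}$.
\end{lem}

\begin{proof}
The relative Frobenius $(P^{(1)})^{\gp}\to P^{\gp}$ is the identity on $M_A^{\gp}$ and multiplication by $p$ on $G$. So it is injective, and its image is the kernel of $(\deg_i)_i\colon P^{\gp}\to\bF_p^n$. For $a\in\bF_p^n$, let $P_a\subset P$ be the fiber over $a$. Relative Frobenius commutes with \'etale base change, so
\[
\tR/p=R^{(1)}\otimes_{\bZ[P^{(1)}]}\bZ[P]=\bigoplus_{a\in\bF_p^n}R^{(1)}\otimes_{\bZ[P^{(1)}]}\bZ[P_a].
\]
The $\nabla_i$ are $R^{(1)}$-linear, and by \eqref{weights} $\nabla_i$ acts on the summand indexed by $a$ as the scalar $a_i$. The Koszul complex of this summand is exact for $a\neq0$, and has zero differential for $a=0$.

It remains to see that $R^{(1)}\to R^{(1)}\otimes_{\bZ[P^{(1)}]}\bZ[P_0]$ is an isomorphism. We check this at a point of $X^{(1)}$. Let $N^{(1)}\subset P^{(1)}$ and $N\subset P$ be the submonoids of elements that are invertible at this point and at the corresponding point of $X$. The Cartier type condition says that $P^{(1)}/N^{(1)}\to P/N$ is exact. Since $P_0=P\cap(P^{(1)})^{\gp}$, this gives $P^{(1)}\subset P_0\subset (N^{(1)})^{-1}P^{(1)}$. So $\bZ[P^{(1)}]\to\bZ[P_0]$ becomes an isomorphism after inverting $N^{(1)}$.
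\end{proof}

\subsection{Proof of the crystalline comparison}
For $T\in\cD$, apply Construction \ref{functoriality} to $(T,pT,M_T,g_T)$. As in \cite[\S 6.2]{Kos}, this gives a functor $\cD\to\cC_{X^{(1)}}$ which preserves the underlying $\delta$-rings. We now have maps of $E_\infty$-$A$-algebras
\[
R\Gamma(\cC_{X^{(1)}},\cO)\overset{\gamma}{\longrightarrow}R\Gamma(\cD,\cO)\overset{\rho}{\longleftarrow}R\Gamma_{\crys}(X/A),
\]
natural in $X$. The map $\gamma$ visibly commutes with $\phi$. So does $\rho$: together with $m\mapsto m^p(1+p\delta_{\log}(m))$, the map $\phi_T$ is a PD endomorphism of $(T,J,M_T)$ over the Frobenius maps of $X$ and $A$, natural in $T$. By sheafification and Proposition \ref{rho}, Theorem \ref{main} (3) follows once we show that $\gamma$ is an isomorphism for small $X$ of Cartier type.

Both sides are derived $p$-complete, so we may reduce modulo $p$. By Propositions \ref{local} and \ref{rho}, we get a map of graded rings
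\[
\ol{\gamma}\colon R^{(1)}\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_n)\to H^*(\cD,\cO/p)=H^*(\Kos(\tR/p;\nabla)).
\]
Evaluation on $E\in\cD$ shows that it is given by $g_{\tR}$ in degree $0$, because $\tR/p\to E/p$ is injective and $g_E$ factors through $g_{\tR}$.

The class $\ol{\gamma}(\theta_i)$ comes from the $(1+pT)$-torsor of lifts $\mu$ of $g_T^*(t_i^{(1)})$ to $M_T^{\gp}$. One such lift is $\tau_i^p$. For any lift $\mu$, define $s(\mu)\in D(T)$ by
\[
t_i^p=\mu\,(1+p\,s(\mu)).
\]
Then $s$ is natural and $s((1+pb)\mu)\equiv s(\mu)-b$ modulo $p$. We have $s(\tau_i^p)=((1+x_i)^p-1)/p$, whose differential is $(1+x_i)^pe_i\equiv e_i$ modulo $p$. By Remark \ref{torsors}, $\ol{\gamma}(\theta_i)=\pm e_i$. So $\ol{\gamma}$ is an isomorphism by Lemma \ref{Cartier}. \qed

\end{document}
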